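\documentclass[10pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\one}{\mathbf 1}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Weak Harnack Inequality for Non-Local Kinetic Equations]{A Short Proof of the Weak Harnack Inequality for Non-Local Kinetic Equations}
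\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short constructive proof of the Weak Harnack inequality for kinetic integro-differential equations with rough, non-symmetric kernels. The argument takes place at a single scale. It needs no intermediate value lemma, no barrier and no covering by kinetic cylinders. For $s \geq \frac12$ we obtain the theorem of Loher \cite{L} with one hypothesis fewer and an explicit exponent. For $s < \frac12$ we show that the statement in \cite{L} is false, and we prove it once one of its coercivity hypotheses is replaced by a one-sided version. The non-cutoff Boltzmann kernel satisfies this version.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}
We study the equation
\begin{equation}\label{eq:main}
	\partial_t f + v\cdot\nabla_x f = \mathcal L f + h, \qquad t \in \R,\ x \in \R^d,\ v \in \R^d,
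\end{equation}
where $h$ is bounded and
\begin{equation}\label{eq:L}
	\mathcal L f(t,x,v) = \PV\int_{\R^d} \big(f(t,x,w) - f(t,x,v)\big) K(t,x,v,w) \dd w
\end{equation}
is an operator of order $2s \in (0,2)$ with a measurable kernel $K \geq 0$. The Weak Harnack inequality controls a small power of a non-negative super-solution in the past by its infimum in the future. It is due to Imbert and Silvestre \cite{IS}, and Loher \cite{L} developed a constructive approach to it. Both arguments are long. The purpose of this note is to give a complete proof in a few pages.

\subsection{Contribution}
For $r > 0$ we set
\[
	Q_r = (-r^{2s},0)\times B_{r^{1+2s}}\times B_r, \qquad Q_r^- = (-3r^{2s},-2r^{2s})\times B_{r^{1+2s}}\times B_r,
\]
and $\Omega_r = (-3r^{2s},0)\times B_{3r^{1+2s}}\times B_{3r}$. We also fix the exponents
\[
	n = 1 + d + \frac ds, \qquad \zeta = \frac1{4n+3}.
\]
The conditions on $K$ are listed in Subsection \ref{subsec:class}. All infima are essential infima.

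\begin{theorem}[Weak Harnack inequality]\label{thm:main}
Let $K$ satisfy \eqref{eq:coer}, \eqref{eq:upper} and \eqref{eq:canc1}. Assume also \eqref{eq:canc2} if $s \geq \frac12$, and \eqref{eq:onesided} if $s < \frac12$. Let $f$ be a super-solution of \eqref{eq:main}-\eqref{eq:L} in $(-3,0)\times B_1\times B_1$ that is non-negative in $(-3,0)\times B_1\times\R^d$. Then for $0 < r \leq \frac13$
\begin{equation}\label{eq:WH}
	\bigg(\fint_{Q_r^-} f^\zeta \dd z\bigg)^{1/\zeta} \leq C\Big(\inf_{Q_r} f + r^{2s}\norm{h}_{L^\infty(\Omega_r)}\Big),
\end{equation}
where $C$ depends only on $d, s, \lambda, \Lambda$.
\end{theorem}

In \cite[Theorem 1.1]{L} the integral is not averaged and runs over a subcylinder of $Q_r^-$, the infimum is taken over $Q_{r/2}$, and $h$ is measured on $Q_1$. Note that $\Omega_r \subset Q_1$ when $3r^{2s} \leq 1$, which is automatic for $s \geq \frac12$. So for $s \geq \frac12$ Theorem \ref{thm:main} contains that result in full. It also dispenses with hypothesis \eqref{eq:sqrt} below, and its exponent does not depend on $\lambda$ and $\Lambda$.

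For $s < \frac12$ we do not prove \cite[Theorem 1.1]{L} as stated, because it is false: see Proposition \ref{prop:counter}. In this range our hypothesis \eqref{eq:onesided} takes the place of \eqref{eq:sqrt}.

Applying \eqref{eq:WH} to $1-f$ gives a measure-to-pointwise estimate with polynomial dependence.

\begin{corollary}\label{cor:mtp}
Let $K$ and $r$ be as in Theorem \ref{thm:main}, and let $f$ be a sub-solution in $(-3,0)\times B_1\times B_1$ with $f \leq 1$ in $(-3,0)\times B_1\times\R^d$. If $\abs{\{f \leq 0\}\cap Q_r^-} \geq \delta_1\abs{Q_r^-}$, then
\[
	f \leq 1 - C^{-1}\delta_1^{1/\zeta} + r^{2s}\norm{h}_{L^\infty(\Omega_r)} \quad\text{a.e. in } Q_r.
\]
\end{corollary}

In particular $\{f > 1-\mu^2\}\cap Q_r$ is a null set if $\norm{h}_{L^\infty(\Omega_r)} \lesssim \mu^2$ and $\mu^2$ is at most a small multiple of $\delta_1^{1/\zeta}$. For such $\mu$ the two measure hypotheses of the Intermediate Value Lemma \cite[Theorem 1.4]{L} exclude each other, so for our kernels that lemma follows as well. For the standard passage from the Weak Harnack inequality to H\"older continuity we refer to \cite[Section 11]{IS}.

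\subsection{Ellipticity Class of $K$}\label{subsec:class}
Let $0 < \lambda < \Lambda$. The following conditions are imposed for each $(t,x)$, and we suppress these two variables. The first is coercivity: for all $\varphi$ supported in $B_1$,
\begin{equation}\label{eq:coer}
	\lambda\iint_{B_1\times B_1}\frac{\abs{\varphi(w)-\varphi(v)}^2}{\abs{v-w}^{d+2s}}\dd w\dd v \leq \iint_{B_2\times B_2}\abs{\varphi(w)-\varphi(v)}^2K(v,w)\dd w\dd v.
\end{equation}
Next come an upper bound and two cancellation conditions: for $v \in B_2$ and $r > 0$,
\begin{align}
	\int_{B_r(v)}\abs{v-w}^2\big(K(v,w)+K(w,v)\big)\dd w &\leq \Lambda r^{2-2s}, \label{eq:upper}\\
	\abs{\PV\int_{\R^d}\big(K(v,w)-K(w,v)\big)\dd w} &\leq \Lambda, \label{eq:canc1}\\
	\abs{\PV\int_{B_r(v)}(v-w)\big(K(v,w)-K(w,v)\big)\dd w} &\leq \Lambda(1+r^{1-2s}). \label{eq:canc2}
\end{align}
These are hypotheses of \cite[Section 1.3]{L} with $\bar R = 2$, written in the form in which they are used there. Thus the upper bound concerns both orders of the variables (compare \cite[(1.14) and the proof of Lemma 3.2]{L}), and principal values are limits in the sense of distributions in $v$, so that they may be integrated against test functions.

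The remaining hypothesis of \cite{L} is that, for $\varphi$ supported in $B_1$,
\begin{equation}\label{eq:sqrt}
	\lambda\iint_{B_1\times B_1}\frac{\abs{\varphi(w)-\varphi(v)}}{\abs{v-w}^{d/2+s}}\dd w\dd v \leq \iint_{B_2\times B_2}\abs{\varphi(w)-\varphi(v)}K(v,w)^{\frac12}\dd w\dd v.
\end{equation}
It is not needed for $s \geq \frac12$, and it is not enough for $s < \frac12$.

\begin{proposition}\label{prop:counter}
Let $s < \frac12$. There is a kernel satisfying \eqref{eq:coer}-\eqref{eq:sqrt}, and a smooth bounded super-solution $f \geq 0$ with $h = 0$, such that $f = 0$ for $v_1 \leq 0$ and $f > 0$ for $v_1 > 0$. In particular the Weak Harnack inequality fails for every exponent.
\end{proposition}

\begin{proof}
Take $K(v,w) = \abs{v-w}^{-d-2s}\one_{\{w_1<v_1\}}$. Exchanging $v$ and $w$ shows that \eqref{eq:coer} and \eqref{eq:sqrt} hold with $\lambda = \frac12$, even on all balls and for all $\varphi$. The bounds \eqref{eq:upper} and \eqref{eq:canc2} follow from $K \leq \abs{v-w}^{-d-2s}$ and $2s < 1$, while \eqref{eq:canc1} holds because the integrand is odd in $w-v$. These three are valid for all $v \in \R^d$. Let $f$ be a smooth, bounded, non-decreasing function of $v_1$ that vanishes exactly for $v_1 \leq 0$. Then \eqref{eq:L} converges absolutely and $\mathcal Lf \leq 0 = \partial_tf + v\cdot\nabla_xf$.
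\end{proof}

Positivity reaches $v$ only from those $w$ for which $K(v,w) > 0$, and \eqref{eq:sqrt} does not see this orientation. For $s < \frac12$ we therefore ask that, for all balls $B_{2r}(v_0) \subset B_1$ and all bounded $\varphi$,
\begin{equation}\label{eq:onesided}
	\lambda\bigg(\iint_{B_r(v_0)^2}\abs{\varphi(w)-\varphi(v)}\dd w\dd v\bigg)^2 \leq r^{3d+2s}\iint_{B_{2r}(v_0)^2}\big(\varphi(w)-\varphi(v)\big)_+^2K(v,w)\dd w\dd v.
\end{equation}

\begin{remark}
In \cite[Section 5]{L}, condition \eqref{eq:sqrt} is applied after rescaling and to functions without compact support. Suppose that it holds in this sense, on all balls and for all $\varphi$. If $K(v,w)$ and $K(w,v)$ are comparable, then \eqref{eq:onesided} follows by the Cauchy-Schwarz inequality. The same is true for any $K$ if the absolute value on the right of \eqref{eq:sqrt} is replaced by the positive part.

The restriction on supports has to be lifted even for symmetric kernels. For $s < \frac12$ and $K = \abs{v-w}^{-d-2s}\one_{\{v_1w_1>0\}}$, the function $\one_{\{v_1>0\}}$ is a solution. Yet for $\varphi$ supported in $B_1$, the right side of \eqref{eq:coer} controls the $H^s$ norm of $\varphi$ on each half of $B_1$, hence on $B_1$ since $s < \frac12$. Also \eqref{eq:sqrt} holds, because up to constants $\norm{\varphi}_{L^1}$ lies between its two sides.
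\end{remark}

\subsection{Non-cutoff Boltzmann equation}
Under the usual bounds on mass, energy and entropy, the Boltzmann kernel is bounded below on a cone, see \cite{S} and \cite[Lemma A.3]{IS}. Precisely, there is $\mu > 0$ such that for each $v \in B_1$ some set $\Sigma(v) = -\Sigma(v) \subset \mathbb S^{d-1}$ satisfies
\begin{equation}\label{eq:cone}
	\abs{\Sigma(v)} \geq \mu, \qquad K(v,w) \geq \mu\abs{v-w}^{-d-2s} \quad\text{if } \tfrac{w-v}{\abs{w-v}} \in \Sigma(v).
\end{equation}
Appendix \ref{appendix} shows that \eqref{eq:cone} implies \eqref{eq:onesided}. The change of hypothesis thus costs nothing in the application that motivates \cite{IS, L}.

\subsection{Invariant transformations}\label{subsec:scaling}
We replace $f$ by $f(r^{2s}t, r^{1+2s}x, rv)$ and $K$ by $r^{d+2s}K(r^{2s}t, r^{1+2s}x, rv, rw)$. The source is rescaled and multiplied by $r^{2s}$, and the cylinders become $Q_1$, $Q_1^-$ and
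\[
	\Omega = (-3,0)\times B_3\times B_3.
\]
Since $r \leq \frac13$, the new kernel satisfies \eqref{eq:upper}, \eqref{eq:canc1} and, if $s \geq \frac12$, \eqref{eq:canc2} for $v \in B_6$. If $s < \frac12$, it satisfies \eqref{eq:onesided} for balls in $B_3$. It satisfies \eqref{eq:coer} with $B_3$ and $\R^d$ in place of $B_1$ and $B_2$. Next we add $(t+3)\norm{h}_{L^\infty(\Omega)} + \varepsilon$ to $f$, which removes the source, and we let $\varepsilon \to 0$ at the end.

\emph{In Sections \ref{sec:weak}-\ref{sec:harnack}, $K$ is the rescaled kernel and $f$ is a super-solution in $\Omega$ with $h = 0$, bounded below by a positive constant.} No estimate depends on this constant.

\subsection{Further remarks}
The proofs in \cite{IS} and \cite{L} establish a growth lemma at all scales and then cover level sets by kinetic cylinders. In \cite{IS} the growth lemma comes from compactness if $s \geq \frac12$. If $s < \frac12$ it comes from barriers, under a non-degeneracy condition that also rules out Proposition \ref{prop:counter}. We do not know whether that condition implies \eqref{eq:onesided}. In \cite{L}, following Guerand and Mouhot \cite{GM}, the growth lemma comes from fractional regularity in $x$, a Poincar\'e inequality along trajectories and an intermediate value lemma. The Poincar\'e step was simplified for a model operator in \cite{ADGLMR}, with the later steps unchanged. See also \cite{Sto} for symmetric kernels with pointwise bounds, and \cite{APP, KW} for the Strong Harnack inequality, which fails without a tail term.

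Our plan is that of Moser \cite{M}: one estimate in the past, one in the future, and a logarithm to connect them. The closest kinetic work is by Dietert, Mouhot, Niebel and Zacher \cite{DMNZ}, who carry out this plan for local diffusion by means of critical trajectories. The simplification here is to run both estimates on level sets, in the manner of De Giorgi \cite{DG}. Each then only needs one level set to be small, with no rate of decay. So a crude logarithmic estimate suffices, and no lemma of John-Nirenberg or Bombieri-Giusti type is required.

Several ingredients are borrowed. Comparison with the constant coefficient equation goes back to Pascucci and Polidoro \cite{PP} and, in the fractional case, to \cite{IS}. Lemma \ref{lem:form} and its dyadic proof are essentially those of \cite[Section 4]{IS}. Treating long jumps as a loss term is Meyer's decomposition, used for kinetic equations in \cite{AN}. The truncated logarithm is Kruzhkov's device; see \cite{GI} for its kinetic use. The case $s \geq \frac12$ of Lemma \ref{lem:flat} quantifies a criterion for constancy discussed by Brezis \cite{B}; see \cite{CSP} for a related isoperimetric inequality. The test function in Lemma \ref{lem:transport} is a superposition of the straight trajectories of \cite{GM}. The appendix uses an idea of Chaker and Silvestre \cite{CS}.

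\subsection{Structure of the article}
Section \ref{sec:weak} derives one inequality for concave functions of $f$, which is all that we use of the equation. Section \ref{sec:integral} deduces that suitable functions of $f$ lie, up to a small error, between their past and future averages. Section \ref{sec:first} iterates the resulting level set estimate, downwards in the future and upwards in the past. Section \ref{sec:second} shows that positivity on a small part of the past spreads to most of the future. Section \ref{sec:harnack} concludes.

\section{Weak Formulation}\label{sec:weak}

\subsection{Notation}
Universal constants depend only on $d, s, \lambda, \Lambda$. We write $\lesssim$ for an inequality up to such a constant, and indicate further dependence by a subscript. We set $z = (t,x,v)$ and $\cT = \partial_t + v\cdot\nabla_x$. Increments in velocity are abbreviated by
\[
	[u] = u(w) - u(v), \qquad\text{so that}\qquad \norm{u}_{H^s(B)}^2 = \int_Bu^2\dd v + \iint_{B\times B}\frac{[u]^2}{\abs{v-w}^{d+2s}}\dd w\dd v.
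\]
The symbol $L^2H^s$ stands for $L^2_{t,x}H^s_v$.

\subsection{Bilinear Form}
For $0 < \rho \leq 1$ let $K_\rho = K\one_{\{\abs{v-w}<\rho\}}$ and $A_\rho(v,w) = K_\rho(v,w) - K_\rho(w,v)$. For $v \in B_6$ and $r \leq 1$, summing \eqref{eq:upper} over dyadic annuli gives
\begin{equation}\label{eq:tail}
	\int_{\abs{w-v}\geq r}\big(K(v,w)+K(w,v)\big)\dd w \lesssim r^{-2s},
\end{equation}
and the same holds for $r > 1$. For $r \leq 1$ we also have
\begin{equation}\label{eq:canc-rho}
	\abs{\PV\int A_\rho\dd w} \lesssim \rho^{-2}, \qquad \abs{\PV\int_{B_r(v)}(w-v)A_\rho\dd w} \lesssim \rho^{-1}r^{1-2s}.
\end{equation}
The first bound follows from \eqref{eq:canc1} and \eqref{eq:tail}. The second follows from \eqref{eq:upper} if $s < \frac12$, and from \eqref{eq:canc2} at the radius $\min(r,\rho) \geq r\rho$ otherwise. For smooth functions we define
\[
	\cE_\rho(u,\psi) = -\PV\iint[u]\,\psi(v)K_\rho\dd w\dd v, \qquad \cD_\rho(u,\psi) = \frac12\iint[u][\psi]K_\rho\dd w\dd v.
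\]
They extend to $H^s$ by the next lemma.

\begin{lemma}\label{lem:form}
Let $1 \leq R \leq 3-\rho$ and $B = B_{R+\rho}$, and let $\psi$ be supported in $B_R$. Then
\begin{align}
	\iint_{B\times B}[u]^2K\dd w\dd v &\lesssim \norm{u}_{H^s(B)}^2, \label{eq:sym}\\
	\abs{\cE_\rho(u,\psi) - \cD_\rho(u,\psi)} &\lesssim \rho^{-2}\norm{u}_{L^1(B)}\norm{\psi}_{C^2}, \label{eq:skew}\\
	\abs{\cE_\rho(u,\psi)} &\lesssim \rho^{-2}\norm{u}_{H^s(B)}\norm{\psi}_{H^s(\R^d)}. \label{eq:bounded}
\end{align}
\end{lemma}

\begin{proof}
Only the values of $u$ in $B$ matter. By extension and density we may take $u, \psi \in C_c^\infty(B_4)$ and use $H^s$ norms on $\R^d$.

Average $[u]^2 \leq 2\abs{u(v)-u(y)}^2 + 2\abs{u(w)-u(y)}^2$ over $y$ in the ball whose diameter is the segment from $v$ to $w$. By \eqref{eq:tail}, the left side of \eqref{eq:sym} is then at most a constant times
\[
	\int_B\int_{\R^d}\abs{u(v)-u(y)}^2\int_{\abs{w-v}\geq\abs{y-v}}\frac{K(v,w)+K(w,v)}{\abs{v-w}^d}\dd w\dd y\dd v \lesssim \norm{u}_{H^s}^2.
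\]

Exchanging $v$ and $w$ gives
\[
	\cE_\rho(u,\psi) - \cD_\rho(u,\psi) = \int u\,\cA\psi\dd v, \qquad \cA\psi(v) := \frac12\PV\int\big(\psi(v)+\psi(w)\big)A_\rho\dd w.
\]
We expand $\psi$ to second order in $B_r(v)$, where $r \leq 1$ and $v \in B_5$. By \eqref{eq:upper}, \eqref{eq:tail} and \eqref{eq:canc-rho},
\begin{equation}\label{eq:taylor}
	\abs{\cA\psi(v)} \lesssim \rho^{-2}r^{-2s}\sum_{l=0}^2r^l\sup_{B_r(v)}\abs{D^l\psi} + \int_{\abs{w-v}\geq r}\abs{\psi(w)}\abs{A_\rho}\dd w.
\end{equation}
As $\cA\psi$ vanishes outside $B$, the choice $r = 1$ proves \eqref{eq:skew}.

For \eqref{eq:bounded}, the term $\cD_\rho$ is covered by \eqref{eq:sym}. Let $\vartheta_j$ be a standard mollifier supported in $B_{2^{-j}}$. Write $\psi = \sum_{j\geq0}\psi_j$ with $\psi_0 = \vartheta_0*\psi$ and $\psi_j = (\vartheta_j-\vartheta_{j-1})*\psi$, and likewise for $u$. Let $\psi_j^*(v)$ be the sum over $l$ in \eqref{eq:taylor}, taken for $\psi_j$ and $r = 2^{-j}$. We have $\norm{\psi_0^*}_{L^2} \lesssim \norm{\psi}_{L^2}$. For $j \geq 1$ the function $\vartheta_j-\vartheta_{j-1}$ has mean zero, so $\psi_j^*(v)^2 \lesssim 2^{jd}\int_{\abs{w-v}<3\cdot2^{-j}}[\psi]^2\dd w$. Hence
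\[
	\sum_j4^{sj}\Vert\psi_j^*\Vert_{L^2}^2 \lesssim \norm{\psi}_{H^s}^2.
\]
By \eqref{eq:taylor}, \eqref{eq:tail} and Schur's test, $\norm{\cA\psi_j}_{L^2(B_5)} \lesssim \rho^{-2}4^{sj}\Vert\psi_j^*\Vert_{L^2}$. The identity
\[
	\int u_i\,\cA\psi_j\dd v + \int\psi_j\,\cA u_i\dd v = \int u_i\psi_j\Big(\PV\int A_\rho\dd w\Big)\dd v
\]
lets us put $\cA$ on the factor with the smaller index. Therefore
\[
	\abs{\int u_i\,\cA\psi_j\dd v} \lesssim \rho^{-2}\,2^{-s\abs{i-j}}\cdot2^{si}\Vert u_i^*\Vert_{L^2}\cdot2^{sj}\Vert\psi_j^*\Vert_{L^2},
\]
and we sum over $i$ and $j$ with the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Weak Solutions}
The full form is $\cE(u,\psi) = \cE_\rho(u,\psi) - \iint_{\abs{v-w}\geq\rho}[u]\,\psi(v)K\dd w\dd v$. We use the same notion of solution as \cite{IS, L}, which we spell out on $\Omega$.

\begin{definition}
Let $f \in C^0_tL^2_{x,v}(\Omega)$ belong to $L^2_{t,x}\big(H^s(\R^d) + L^\infty(\R^d\setminus B_3)\big)$, with $\cT f \in L^2_{t,x}H^{-s}(B_3)$. It is a super-solution in $\Omega$ if
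\[
	\langle\cT f,\varphi\rangle + \iint\cE(f,\varphi)\dd x\dd t \geq \int h\varphi\dd z
\]
for every non-negative $\varphi \in L^2H^s$ with compact support in $\Omega$. Sub-solutions satisfy the reverse inequality.
\end{definition}

All functions that we compose with $f$ are smooth on $(0,\infty)$, and bounded on each $[\varepsilon,\infty)$ together with two derivatives.

\begin{lemma}\label{lem:renorm}
Let $G$ be concave and non-decreasing, and set $\beta_G = G'(f(v))[f] - [G(f)] \geq 0$. For every non-negative $\psi \in C_c^\infty\big((-3,0)\times B_3\times B_{3-\rho}\big)$,
\begin{equation}\label{eq:renorm}
	\int G(f)\cT\psi\dd z + \iint\beta_G\,\psi K_\rho\dd w\dd z \leq \iint\cE_\rho\big(G(f),\psi\big)\dd x\dd t + C\rho^{-2}\int fG'(f)\psi\dd z.
\end{equation}
\end{lemma}

\begin{proof}
Test the equation with $\varphi = G'(f)\psi$. Since $f \geq 0$, \eqref{eq:tail} gives $\cE(f,\varphi) \leq \cE_\rho(f,\varphi) + C\rho^{-2}\int f\varphi\dd v$. It remains to see that
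\[
	\langle\cT f,\varphi\rangle = -\int G(f)\cT\psi\dd z, \qquad \cE_\rho(f,\varphi) \leq \cE_\rho\big(G(f),\psi\big) - \iint\beta_G\,\psi(v)K_\rho\dd w\dd v.
\]
For smooth $f$ both are identities. In general we mollify $f$: for the first in $(t,x)$, which commutes with $\cT$, and for the second in $v$, with $(t,x)$ fixed. The approximations of $\cT f$ and of $f$ converge strongly. Those of $G'(f)\psi$ and $G(f)$ converge weakly in $L^2H^s$, respectively $H^s$, because $G$ and $G'$ are Lipschitz. We pass to the limit using \eqref{eq:bounded} and Fatou's lemma.
\end{proof}

\section{Integral Estimates}\label{sec:integral}

\subsection{Kolmogorov averages}
The fundamental solution of $\cT + (-\Delta_v)^s$ is built from the function $J_r$ on $\R^{2d}$ with Fourier transform
\[
	\hat J_r(k,\xi) = \exp\Big(-\int_0^r\abs{\xi+qk}^{2s}\dd q\Big), \qquad r > 0.
\]
By Riemann sums, $\hat J_r$ is a limit of products of characteristic functions of stable laws, so $J_r$ is a probability measure. Since $\hat J_1$ is positive and integrable, $J_1$ is bounded and continuous with $J_1(0) > 0$. By scaling,
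\begin{equation}\label{eq:scaleJ}
	J_r(y,w) = r^{-d-\frac ds}J_1\big(r^{-1-\frac1{2s}}y,\ r^{-\frac1{2s}}w\big).
\end{equation}
We define averages over the future ($+$) and over the past ($-$) by
\[
	P_r^\pm U(z) = \iint U\big(t\pm r,\ x\pm(rv+y),\ v+w\big)J_r(y,w)\dd y\dd w, \qquad M_\tau^\pm = \frac2\tau\int_{\tau/2}^\tau P_r^\pm\dd r.
\]
Jensen's inequality and \eqref{eq:scaleJ} give
\begin{equation}\label{eq:ultra}
	\Vert M_\tau^\pm U\Vert_{L^\infty} \lesssim \tau^{-n/2}\norm{U}_{L^2(\R^{1+2d})}.
\end{equation}

\begin{lemma}\label{lem:kolm}
Let $U$ have compact support in $\R^{1+2d}$. Suppose that $\norm{U}_{L^2H^s} \leq Y$, and that $\int U\,\cT\phi\dd z \leq Y\norm{\phi}_{L^2H^s}$ for all smooth $\phi \geq 0$ in $L^2H^s$. Then for $0 < \tau \leq 1$
\[
	\Vert(M_\tau^-U-U)_+\Vert_{L^2} + \Vert(U-M_\tau^+U)_+\Vert_{L^2} \lesssim \sqrt\tau\,Y.
\]
\end{lemma}

\begin{proof}
Let $0 \leq \phi \in C_c^\infty$, and let $\phi_r = (P_r^-)^*\phi$. This function is smooth and non-negative, and its Fourier transform in $(x,v)$ is
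\[
	\hat\phi_r(t,k,\xi) = \hat\phi(t+r,k,\xi-rk)\exp\Big(-\int_0^r\abs{\xi-qk}^{2s}\dd q\Big).
\]
Hence $\partial_r\phi_r = \cT\phi_r - (-\Delta_v)^s\phi_r$. Plancherel's theorem and the substitution $\xi \mapsto \xi+rk$ give
\[
	\norm{\phi_\tau}_{L^2}^2 + 2\int_0^\tau\Vert(-\Delta_v)^{\frac s2}\phi_r\Vert_{L^2}^2\dd r = \norm{\phi}_{L^2}^2.
\]
It follows that
\[
	\int(P_\tau^-U-U)\phi\dd z = \int_0^\tau\!\!\int U\big(\cT\phi_r - (-\Delta_v)^s\phi_r\big)\dd z\dd r \lesssim Y\int_0^\tau\norm{\phi_r}_{L^2H^s}\dd r \lesssim \sqrt\tau\,Y\norm{\phi}_{L^2}.
\]
So $\Vert(P_\tau^-U-U)_+\Vert_{L^2} \lesssim \sqrt\tau\,Y$, and averaging in $\tau$ bounds the first term. For the second, apply this to $-U(-t,-x,v)$, which satisfies the same hypotheses.
\end{proof}

\subsection{Energy estimates}\label{subsec:energy}
We consider $u = \Phi(f)$ in two cases, labelled by a sign $\sigma$:
\begin{itemize}
	\item[$(+)$] $\Phi$ is positive and non-decreasing, and $\Phi^4$ is concave;
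	\item[$(-)$] $\Phi$ is non-negative, non-increasing and convex.
\end{itemize}
In both cases $\sigma\Phi$ and $\sigma\Phi^2$ are concave and non-decreasing, and
\begin{equation}\label{eq:breg}
	\beta_{\sigma\Phi^2} \geq \tfrac12[u]^2.
\end{equation}
Indeed, in case $(+)$ the concavity of $\Phi^4$ gives $\beta_{\Phi^2} \geq \frac{[u^4]}{2u(v)^2} - [u^2] = \frac{[u^2]^2}{2u(v)^2}$. In case $(-)$ the convexity of $\Phi$ gives $\beta_{-\Phi^2} \geq [u^2] - 2u(v)[u] = [u]^2$. We also note that $0 \leq f\Phi'(f) \leq u$ in case $(+)$.

Given $Z = (t_0,t_1)\times B_R\times B_R$ with $R \geq 1$, let $Z_\rho$ be the cylinder with radii $R+\rho$ and time interval $(t_0,t_1+\rho)$ in case $(+)$, or $(t_0-\rho,t_1)$ in case $(-)$. A \emph{cut-off between $Z$ and $Z_\rho$} is a function $\one_Z \leq \eta \leq \one_{Z_\rho}$ with two factors. One is smooth, with first and second derivatives of size $\rho^{-1}$ and $\rho^{-2}$. The other is $\one_{\{t>t_0\}}$ in case $(+)$ and $\one_{\{t<t_1\}}$ in case $(-)$. In computations the indicator is approximated from below by smooth monotone functions. Their derivatives have the sign $\sigma$, so uniformly in the approximation
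\begin{equation}\label{eq:cutoff}
	-\sigma\cT\eta \leq C\rho^{-1}.
\end{equation}
In the next two lemmas we assume $Z_{4\rho} \subset \Omega$ and set
\[
	X^2 = \int_{Z_{4\rho}}\big(u^2 + f^2\Phi'(f)^2\big)\dd z.
\]

\begin{lemma}[Local energy estimate]\label{lem:energy}
We have $\norm{u}_{L^2H^s(Z_{2\rho})} \lesssim \rho^{-2}X$.
\end{lemma}

\begin{proof}
Let $\eta$ be a cut-off between $Z_{2\rho}$ and $Z_{3\rho}$. Take $G = \sigma\Phi^2$ and $\psi = \eta^2$ in \eqref{eq:renorm}. By \eqref{eq:breg}, \eqref{eq:cutoff} and \eqref{eq:skew},
\[
	\iint\eta(v)^2[u]^2K_\rho\dd w\dd z \leq \iint\abs{[u^2][\eta^2]}K_\rho\dd w\dd z + C\rho^{-4}X^2.
\]
Let $e = (u(v)+u(w))^2[\eta]^2$. By \eqref{eq:upper}, $\iint eK_\rho\dd w\dd z \lesssim \rho^{-2}X^2$. Moreover
\[
	\abs{[u^2][\eta^2]} \leq \tfrac12\eta(v)^2[u]^2 + 3e, \qquad [\eta u]^2 \leq 2\eta(v)^2[u]^2 + 2e,
\]
where the first inequality uses $\eta(v)+\eta(w) \leq 2\eta(v)+\abs{[\eta]}$. All integrals are finite by \eqref{eq:sym}, so we can absorb and get $\iint[\eta u]^2K_\rho\dd w\dd z \lesssim \rho^{-4}X^2$. By \eqref{eq:tail} the same bound holds with $K$ in place of $K_\rho$. We conclude by applying \eqref{eq:coer} to $\eta u$.
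\end{proof}

\begin{lemma}[Comparison with averages]\label{lem:gain}
Let $\eta$ be a cut-off between $Z$ and $Z_\rho$. For $0 < \tau \leq 1$ and $\ell > 0$,
\begin{gather}
	\big\Vert\big(\eta u - M_\tau^{\sigma}(\eta u)\big)_+\big\Vert_{L^2} + \big\Vert\big(M_\tau^{-\sigma}(\eta u) - \eta u\big)_+\big\Vert_{L^2} \lesssim \rho^{-5}\sqrt\tau\,X, \label{eq:sandwich}\\
	\abs{\{u>\ell\}\cap Z} \lesssim \rho^{-10}\big(X^2/\ell^2\big)^{1+\frac1n}. \label{eq:level}
\end{gather}
\end{lemma}

\begin{proof}
Let $U = \sigma\eta u$. Lemma \ref{lem:energy} gives $\norm{U}_{L^2H^s} \lesssim \rho^{-3}X$. For smooth $\phi \geq 0$, take $G = \sigma\Phi$ and $\psi = \eta\phi$ in \eqref{eq:renorm} and drop $\beta_G$. By \eqref{eq:cutoff}, \eqref{eq:bounded} and Lemma \ref{lem:energy},
\[
	\int U\,\cT\phi\dd z \lesssim \rho^{-2}X\norm{\phi}_{L^2} + \rho^{-2}\norm{u}_{L^2H^s(Z_{2\rho})}\norm{\eta\phi}_{L^2H^s} \lesssim \rho^{-5}X\norm{\phi}_{L^2H^s}.
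\]
So \eqref{eq:sandwich} follows from Lemma \ref{lem:kolm}.

Now let $m = X^2/\ell^2$, which we may assume positive, and $\tau = C_0m^{1/n}$. For a large universal $C_0$, \eqref{eq:ultra} gives $M_\tau^\sigma(\eta u) \leq \ell/2$. If $\tau \leq 1$, then \eqref{eq:sandwich} and Chebyshev's inequality give $\abs{\{u>\ell\}\cap Z} \lesssim \rho^{-10}\tau m$. If $\tau > 1$, then $\abs{\{u>\ell\}\cap Z} \leq m \leq \tau m$.
\end{proof}

\section{First Lemma of De Giorgi in Both Directions}\label{sec:first}

Let $a = \frac1{20}$. We enlarge $Q_1^-$ and $Q_1$ to
\[
	D^- = (-3,-2+a)\times B_{1+a}\times B_{1+a}, \qquad D^+ = (-1-a,0)\times B_{1+a}\times B_{1+a}.
\]
Part (i) below is the usual lemma of De Giorgi. Part (ii) replaces the covering argument.

\begin{lemma}\label{lem:first}
There is a universal $\delta \in (0,1)$ with the following properties.
\begin{enumerate}
	\item[(i)] If $\abs{\{f<2\}\cap D^+} \leq \delta$, then $f \geq 1$ a.e. in $Q_1$.
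	\item[(ii)] If $\abs{\{f>1\}\cap D^-} \leq \delta$, then $\int_{Q_1^-}f^\zeta\dd z \lesssim 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa = 1+\frac1{2n}$ and $\delta_j = \delta^{\kappa^j}$. For (i) we work in case $(-)$ with $Z^j = (Q_1)_{2^{-j}a}$, so that $Z^0 = D^+$. For (ii) we work in case $(+)$ with $Z^j = (Q_1^-)_{2^{-j}a}$, so that $Z^0 = D^-$. We apply \eqref{eq:level} with $Z = Z^{j+1}$ and $4\rho = 2^{-j-1}a$, and with the following choices.

For (i), fix a smooth convex function $\chi$ that vanishes exactly on $(-\infty,0]$ and has $0 \leq \chi' \leq 1$. Set
\[
	k_j = 1+2^{-j}, \qquad m_j = \abs{\{f<k_j\}\cap Z^j}, \qquad u = \chi\big(2^j(k_j-f)\big).
\]
Then $u > \chi(\frac12)$ where $f < k_{j+1}$, and $X^2 \lesssim 4^jm_j$.

For (ii), set
\[
	k_j = (\delta/\delta_j)^{4n}, \qquad m_j = \abs{\{f>k_j\}\cap Z^j}, \qquad u = \Big(\frac f{f+k_{j+1}}\Big)^{1/4}.
\]
Then $u > 2^{-1/4}$ where $f > k_{j+1}$. Since $k_j/k_{j+1} = \delta_j^2$, we have $u^2 \leq \one_{\{f>k_j\}} + \delta_j$, and so $X^2 \lesssim m_j+\delta_j$.

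In both cases $m_0 \leq \delta_0$, and with a universal $C \geq 1$ that does not depend on $\delta$,
\[
	m_{j+1} \leq C^{j+1}(m_j+\delta_j)^{1+\frac1n}.
\]
Choose $\delta = (4C)^{-4n^2}$. As $\kappa^j \geq \frac{j+1}{2n}$, we have $\delta_j^{1/(2n)} \leq (4C)^{-j-1}$. So $m_j \leq \delta_j$ implies
\[
	m_{j+1} \leq 4C^{j+1}\delta_j^{1/(2n)}\delta_{j+1} \leq \delta_{j+1}.
\]
Hence $m_j \leq \delta_j$ for all $j$. Letting $j \to \infty$ proves (i). In (ii) we have $k_{j+1} \leq \delta_j^{-4n-2}$, and therefore
\[
	\int_{Q_1^-}f^\zeta\dd z \leq \abs{Q_1^-} + \sum_{j\geq0}k_{j+1}^\zeta m_j \leq \abs{Q_1^-} + \sum_{j\geq0}\delta_j^{\zeta} \lesssim 1. \qedhere
\]
\end{proof}

\section{Propagation of Positivity}\label{sec:second}

The next statement takes the place of De Giorgi's second lemma.

\begin{proposition}\label{prop:spread}
For each $\delta \in (0,1)$ there is $\theta > 0$, depending only on $\delta, d, s, \lambda, \Lambda$, such that
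\[
	\abs{\{f>1\}\cap D^-} \geq \delta \quad\Longrightarrow\quad \abs{\{f<\theta\}\cap D^+} \leq \delta.
\]
\end{proposition}

We show that a normalised logarithm of $f$ hardly depends on $v$, and then carry it along straight lines. For a large number $N \geq 3$ let
\[
	W_k = \frac f{f+k}, \qquad W = G(f) = \frac1N\int_{e^{-N}}^1W_k\frac{\dd k}k = \frac1N\log\frac{1+e^Nf}{1+f}.
\]
The function $G$ is concave and increasing. We have $0 < W \leq \min(1,e^Nf)$, and $W \geq \frac12$ where $f > 1$. Moreover
\begin{equation}\label{eq:loss}
	fG'(f) = \frac1N\int_{e^{-N}}^1W_k(1-W_k)\frac{\dd k}k \leq \frac1N\int_0^\infty\frac{f\dd k}{(f+k)^2} = \frac1N.
\end{equation}
Fix $b = b(\delta) \in (0,a)$ with $\abs{D^+\cap\{t\geq-b\}} \leq \delta/2$, and set
\[
	I = (-3,-b), \qquad B = B_{2.7}, \qquad Z = I\times B_{2.8}\times B_{2.8}, \qquad \rho_0 = b/4.
\]
The functions $W^{1/4}$ and $W_k^{1/4}$ fall under case $(+)$, with $Z_{4\rho_0} \subset \Omega$ and $X \lesssim 1$. Since the fourth power is Lipschitz on $[0,1]$, Lemma \ref{lem:energy} gives
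\begin{equation}\label{eq:Wenergy}
	\norm{W}_{L^2H^s(Z_{2\rho_0})} + \norm{W_k}_{L^2H^s(Z_{2\rho_0})} \lesssim_\delta 1 \qquad\text{uniformly in $N$ and $k$.}
\end{equation}

\subsection{Oscillation in velocity}
Let $\overline W(t,x) = \fint_BW\dd v$ and $\gamma(t) = \Vert W(t)-\overline W(t)\Vert_{L^1(B\times B)}$.

\begin{lemma}\label{lem:flat}
We have $\int_I\gamma\dd t \lesssim_\delta 1/\log N$.
\end{lemma}

\begin{proof}
Set
\[
	\omega(r) = \int_{I\times B}\iint_{B\times B}\one_{\{\abs{v-w}<r\}}\abs{[W]}\dd w\dd v\dd x\dd t.
\]
It suffices to bound $\omega(6)$. Inserting the midpoint of $v$ and $w$ shows that $\omega(2r) \leq 2^{d+1}\omega(r)$. Hence
\begin{equation}\label{eq:doubling}
	\omega(6) \lesssim r^{-d-1}\omega(r) \qquad\text{for } 0 < r \leq 1.
\end{equation}

\textit{The case $s \geq \frac12$.} For $p,q \in [0,1]$ we have $\abs{p-q} \leq (p-q)^2 + p(1-p) + q(1-q)$. With \eqref{eq:loss} this gives
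\[
	\abs{[W]} \leq \frac1N\int_{e^{-N}}^1[W_k]^2\frac{\dd k}k + \frac2N.
\]
We integrate \eqref{eq:doubling} against $\dd r/r$ over $(1/N,1)$ and obtain
\[
	\omega(6)\log N \lesssim \int_{I\times B}\iint_{B\times B}\frac{\abs{[W]}\dd w\dd v\dd x\dd t}{\max(\abs{v-w},1/N)^{d+1}} \lesssim \sup_k\norm{W_k}_{L^2H^{1/2}(Z)}^2 + 1.
\]
Since $s \geq \frac12$, the right side is bounded by \eqref{eq:Wenergy}.

\textit{The case $s < \frac12$.} The function $e^{NG}$ is concave, so $NG'(f(v))[f] \geq e^{N[W]}-1$. Therefore $\beta_G \geq \frac N2[W]_+^2$. In \eqref{eq:renorm} take $\rho = \rho_0$, and let $\psi$ be a cut-off between $Z$ and $Z_{\rho_0}$. By \eqref{eq:cutoff}, \eqref{eq:bounded}, \eqref{eq:loss} and \eqref{eq:Wenergy},
\[
	\int_Z\int[W]_+^2K_{\rho_0}\dd w\dd z \lesssim_\delta \frac1N.
\]
Let $r = \rho_0/4$ and choose a finite $\frac r2$-net $\{v_i\}$ in $B$. Any $v,w \in B$ with $\abs{v-w} < r/2$ lie in a common ball $B_r(v_i)$. Moreover $B_{2r}(v_i) \subset B_{2.8}$, and $K = K_{\rho_0}$ on $B_{2r}(v_i)^2$. So \eqref{eq:onesided} and the Cauchy-Schwarz inequality in $(t,x)$ give $\omega(r/2) \lesssim_\delta N^{-1/2}$. We conclude by \eqref{eq:doubling}.
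\end{proof}

\subsection{Free transport}

\begin{lemma}\label{lem:transport}
Let $-3 < t_1 < -2+a$ and $-1-2a < t_2 < -b$. Let $\phi_1,\phi_2 \in C_c^\infty(B_{1+2a})$ be probability densities. For $0 < \rho \leq \frac1{10}$,
\[
	\int\overline W(t_2)\phi_2\dd x \geq \int\overline W(t_1)\phi_1\dd x - C\Big(\gamma(t_1) + \gamma(t_2) + \rho^{1-s} + \frac{\rho^{-2}}{\log N}\Big),
\]
where $C$ depends only on $\delta$, universal constants and the $C^2$ norms of $\phi_1,\phi_2$.
\end{lemma}

\begin{proof}
The function
\[
	\psi(t,x,v) = (t_2-t_1)^d\,\phi_1\big(x+(t_1-t)v\big)\,\phi_2\big(x+(t_2-t)v\big)
\]
satisfies $\cT\psi = 0$ and $\int\psi(t_i,x,v)\dd v = \phi_i(x)$. For $t_1 \leq t \leq t_2$ it is supported where $\abs x < 1+2a$ and $\abs v < \frac{2+4a}{1-3a} < 2.6$. We use it in \eqref{eq:renorm}, multiplied by approximations of $\one_{(t_1,t_2)}(t)$, and drop $\beta_G$. By \eqref{eq:loss},
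\[
	\iint(W\psi)(t_1)\dd v\dd x - \iint(W\psi)(t_2)\dd v\dd x \leq \int_{t_1}^{t_2}\!\!\int\cE_\rho(W,\psi)\dd x\dd t + \frac{C\rho^{-2}}N.
\]
Replacing $W$ by $\overline W$ on the left costs $C\gamma(t_1) + C\gamma(t_2)$. On the right we use \eqref{eq:skew}, and bound $\cD_\rho$ by the Cauchy-Schwarz inequality, \eqref{eq:sym} and \eqref{eq:upper}:
\[
	\cE_\rho(W,\psi) = \cE_\rho(W-\overline W,\psi) \leq C\rho^{1-s}\norm{W}_{H^s(B)} + C\rho^{-2}\Vert W-\overline W\Vert_{L^1(B)}.
\]
We integrate over $(t_1,t_2)\times B_{1+2a}$ and apply \eqref{eq:Wenergy} and Lemma \ref{lem:flat}.
\end{proof}

\subsection{Measure-to-measure estimate}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
Write $D = D^+\cap\{t<-b\}$, which is a subset of $Z$.

\textit{Step 1: The past averages of $W$ are large in $D$.} Since $J_1$ is continuous and $J_1(0) > 0$, we have $J_1(y,w) \geq c_1\vartheta(y)\vartheta(w)$ for some $c_1 > 0$ and some probability density $\vartheta \in C_c^\infty(B_1)$. Let $\tau$ be small in terms of $s$, and let $z \in D$ and $\tau/2 < r < \tau$. Then $t-r > -1-2a$, and \eqref{eq:scaleJ} gives
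\begin{align*}
	P_r^-(\one_ZW)(z) &\geq c_1\iint W(t-r,y,w)\phi_2(y)\phi_3(w)\dd y\dd w\\
	&\geq c_1\int\overline W(t-r)\phi_2\dd y - C_\tau\gamma(t-r).
\end{align*}
Here $\phi_2$ and $\phi_3$ are rescaled copies of $\vartheta(-\,\cdot)$ and $\vartheta$, centred at $x-rv$ and $v$. They are probability densities supported in $B_{1+2a}$, with $C^2$ norms at most $C_\tau$.

Fix a probability density $\phi_1 \in C_c^\infty(B_{1+2a})$ with $\phi_1 \gtrsim 1$ on $B_{1+a}$. By hypothesis,
\[
	\int_{-3}^{-2+a}\!\!\int\overline W(t_1)\phi_1\dd x\dd t_1 \gtrsim \int_{D^-}W\dd z \geq \frac\delta2.
\]
We apply Lemma \ref{lem:transport} with $t_2 = t-r$, average over $t_1$ and $r$, and use Lemma \ref{lem:flat}. This gives a universal $c > 0$ such that
\begin{equation}\label{eq:avg}
	M_\tau^-(\one_ZW) \geq 3c\delta - C_{\delta,\tau}\Big(\rho^{1-s} + \frac{\rho^{-2}}{\log N}\Big) \qquad\text{in } D.
\end{equation}

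\textit{Step 2: Conclusion.} Apply \eqref{eq:sandwich} to $u = W^{1/4}$, with the cylinder $Z$ and the radius $\rho_0$. Since $\eta u \geq \one_ZW$ and $\eta = 1$ in $D$, Chebyshev's inequality gives
\[
	\abs{\big\{u < M_\tau^-(\one_ZW) - c\delta\big\}\cap D} \leq C_\delta\,\tau,
\]
where $C_\delta$ does not depend on $N$. First choose $\tau$ with $C_\delta\tau \leq \delta/2$. Then choose $\rho$, and finally $N$, so that the right side of \eqref{eq:avg} is at least $2c\delta$. Now $u \geq c\delta$ in $D^+$ outside a set of measure at most $\delta$. As $f \geq e^{-N}u^4$, we may take $\theta = e^{-N}(c\delta)^4$.
\end{proof}

\section{Weak Harnack Inequality}\label{sec:harnack}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We make the reductions of Subsection \ref{subsec:scaling}. Take $\delta$ from Lemma \ref{lem:first} and $\theta$ from Proposition \ref{prop:spread}. Multiplying $f$ by a constant, we may assume $\inf_{Q_1}f = \theta/4$.

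The conclusion of Lemma \ref{lem:first} (i) then fails for $2f/\theta$, so $\abs{\{f<\theta\}\cap D^+} > \delta$. By Proposition \ref{prop:spread}, $\abs{\{f>1\}\cap D^-} < \delta$. By Lemma \ref{lem:first} (ii),
\[
	\bigg(\fint_{Q_1^-}f^\zeta\dd z\bigg)^{1/\zeta} \leq C = \frac{4C}\theta\inf_{Q_1}f.
\]
Undoing the reductions gives \eqref{eq:WH}.
\end{proof}

\appendix
\section{One-sided coercivity for the non-cutoff Boltzmann Kernel}\label{appendix}

This appendix is not used in the proof of Theorem \ref{thm:main}.

\begin{lemma}
Condition \eqref{eq:cone} implies \eqref{eq:onesided}, with $\lambda$ depending only on $d$, $s$ and $\mu$.
\end{lemma}

\begin{proof}
There is $\nu = \nu(d,\mu) > 0$ such that the cone $v+\R\Sigma(v)$ fills at least a fraction $2\nu$ of every ball $B'$ containing $v$. Indeed, let $e$ be a unit vector along the line through $v$ and the centre of $B'$. The chord of $B'$ through $v$ in a direction $e'$ has length at least $\abs{e\cdot e'}\operatorname{diam}B'$, and $\int_{\Sigma(v)}\abs{e\cdot e'}^d\dd e'$ is bounded below in terms of $d$ and $\mu$.

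Let $B = B_r(v_0)$ and $\Gamma(v)^2 = \int_B[\varphi]_+^2K\dd w$. For $k \in \R$ let $E_k = B\cap\{\varphi>k\}$, and call a ball $B' \subset B$ good if $\abs{B'\setminus E_k} \leq \nu\abs{B'}$. If $B'$ is good and $v \in B'\setminus E_k$, the cone at $v$ meets $E_k\cap B'$ in a set of measure at least $\nu\abs{B'}$. By \eqref{eq:cone}, $v$ then belongs to
\[
	F_k = \big\{v \in B : 0 \leq k-\varphi(v) \leq Cr^s\Gamma(v)\big\}.
\]
If $B$ itself is good, this shows $B\setminus E_k \subset F_k$. Otherwise, by continuity, each density point $v$ of $E_k$ in $B$ lies in a ball $B' = v+q(B-v)$ with $0 < q < 1$ and $\abs{B'\setminus E_k} = \nu\abs{B'}$. Vitali's lemma then gives $\abs{E_k} \leq 5^d\nu^{-1}\abs{F_k}$. In both cases $\abs{E_k}\abs{B\setminus E_k} \leq Cr^d\abs{F_k}$. Hence
\[
	\iint_{B\times B}\abs{[\varphi]}\dd w\dd v = 2\int_\R\abs{E_k}\abs{B\setminus E_k}\dd k \leq Cr^{d+s}\int_B\Gamma\dd v \leq Cr^{\frac{3d}2+s}\norm{\Gamma}_{L^2(B)}. \qedhere
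\]
\end{proof}

\end{document}
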